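\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\clt}[1]{\|#1\|_{\mathrm{CLT}}}

\title[Spaces in which the CLT implies the LIL]{On Banach spaces in which the central limit theorem implies the law of the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem, recorded by Ledoux and Talagrand, of describing the Banach spaces in which every random variable satisfying the central limit theorem satisfies the law of the iterated logarithm. It was known that cotype $2$ is sufficient and that cotype $2+\varepsilon$ for all $\varepsilon>0$ is necessary. We find the optimal conditions in terms of the cotype $2$ constant $C_2(n)$ computed on $n$ vectors. The implication forces $C_2(n)=O(\sqrt{\log\log n})$, and it holds whenever $\sum_n C_2(n)^2/(n\log n(\log\log n)^2)<\infty$.

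For two classes of Orlicz spaces we obtain complete characterizations. They show that neither condition can be improved and that the growth of $C_2(n)$ does not decide the remaining borderline cases.

As an application we compute, in an arbitrary separable Banach space, the critical power of $\log\log n$ in the almost sure bounds implied by the central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

One of the early findings of probability in Banach spaces was that the central limit theorem (CLT) and the law of the iterated logarithm (LIL), which are equivalent on the real line, are different properties in infinite dimensions. Let $X$ be a random variable with values in a separable Banach space $(F,\|\cdot\|)$ and let $S_n(X)$ be the sum of $n$ independent copies of $X$. Write $Lt=\log\max(t,e)$ and $LLt=L(Lt)$. One says that $X$ satisfies the CLT if $S_n(X)/\sqrt n$ converges in distribution, and that it satisfies the (bounded) LIL if
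\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}\frac{\|S_n(X)\|}{\sqrt{nLLn}}<\infty\quad\text{a.s.}
\end{equation}

Pisier \cite{Pi} proved that the CLT implies the LIL when $\E\|X\|^2<\infty$. Without this assumption the implication may fail, as shown by Jain \cite{Ja} and, in $L_p$ with $p>2$, by Pisier and Zinn \cite{PZ}. The exact obstruction was identified by Goodman, Kuelbs and Zinn \cite{GKZ} and by Heinkel \cite{He}. A variable satisfying the CLT satisfies the LIL if and only if
\begin{equation}\label{eq:moment}
\E\frac{\|X\|^2}{LL\|X\|}<\infty.
\end{equation}
Later Ledoux and Talagrand \cite{LT88} characterized the LIL for arbitrary $X$, and Einmahl and Li \cite{EL} extended their theorem to other normalizations.

These results concern a single random variable. They leave open the question of the \emph{spaces} $F$ in which the CLT always implies the LIL. In spaces of cotype $2$ it does, since there the CLT gives $\E\|X\|^2<\infty$. In the other direction, the $L_p$ examples and the Maurey--Pisier theorem show that $F$ must have cotype $2+\varepsilon$ for every $\varepsilon>0$. Ledoux and Talagrand record these two facts and point out the lack of a characterization in \cite[Section 10.2]{LT}. We are not aware of later progress. For the related question of when square integrability implies the LIL, which involves type, see \cite{Pi,Le}.

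In this article we determine exactly what the cotype $2$ constants of $F$ say about this problem. Let $\kappa_F(n)=C_2(n)^2$ be the least constant such that
\begin{equation}\label{eq:kappa}
\sum_{i=1}^n\|x_i\|^2\le\kappa_F(n)\,\E\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|^2
\end{equation}
for all $x_1,\ldots,x_n\in F$, where $\varepsilon_i$ are independent Rademacher variables. The known sufficient condition reads $\kappa_F(n)=O(1)$, and the known necessary one reads $\kappa_F(n)=n^{o(1)}$. Theorem \ref{thm:main} shows that the transition takes place at $\kappa_F(n)\approx LLn$.

Our sufficient and necessary conditions do not coincide, and we do not give a geometric criterion for all spaces in the narrow range between them. We prove instead that no condition on the growth of $\kappa_F$ can provide one. The Orlicz function space $L^2\log\log L$ and its sequence counterpart both have type $2$ and $\kappa_F(n)\asymp LLn$, and the CLT implies the LIL in the former but not in the latter.

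Section \ref{sec:notation} fixes the notation. The general theorem and the characterizations for Orlicz spaces are stated in Section \ref{sec:main}, and their consequences in Section \ref{sec:applications}. All proofs are collected in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

All Banach spaces are real, separable and nonzero. The letters $C,c$ denote positive constants whose values may vary. They may depend on the space and on the parameters $\alpha,\varphi$ introduced below, but never on the random variables or on the number of summands. We write $a\asymp b$ if $cb\le a\le Cb$. A random variable is \emph{simple} if it takes finitely many values. We set $\|X\|_p=(\E\|X\|^p)^{1/p}$ and
\[
\clt{X}=\sup_{n\ge1}\frac{\E\|S_n(X)\|}{\sqrt n}.
\]

Our arguments apply to all powers of the iterated logarithm. For $\alpha\ge1$ we say that $F$ has \emph{property $(P_\alpha)$} if every $F$-valued variable $X$ satisfying the CLT also satisfies
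\begin{equation}\label{eq:LIL-alpha}
\limsup_{n\to\infty}\frac{\|S_n(X)\|}{\sqrt{n(LLn)^\alpha}}<\infty\quad\text{a.s.}
\end{equation}
Thus $(P_1)$ means that the CLT implies the LIL. Let $\Psi_\alpha(t)=t^2/(LLt)^\alpha$ and note that
\begin{equation}\label{eq:Psi}
\lambda^2\Psi_\alpha(t)\le\Psi_\alpha(\lambda t)\le C\Psi_\alpha(t),\qquad t\ge0,\ 0\le\lambda\le1.
\end{equation}

The following theorem is due to \cite{GKZ,He} for $\alpha=1$ (see also \cite[Theorem 10.12]{LT}). For $\alpha>1$ it is a special case of the characterization in \cite{EL}, whose conditions on the mean, the weak second moments and boundedness in probability follow from the CLT.

\begin{theorem}\label{thm:moment}
Let $\alpha\ge1$ and let $X$ satisfy the CLT. Then \eqref{eq:LIL-alpha} holds if and only if $\E\Psi_\alpha(\|X\|)<\infty$. For $\alpha=1$ this is also equivalent to the compact LIL, that is, to the almost sure relative compactness of the sequence $S_n(X)/\sqrt{nLLn}$.
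\end{theorem}

Throughout we use the integers
\[
n_j=\lceil\exp(\exp(2^j))\rceil,\qquad j\ge0.
\]
The sum of $1/(nLn(LLn)^{\alpha+1})$ over $n_j\le n<n_{j+1}$ is of order $2^{-\alpha j}$. Hence, for every positive non-decreasing sequence $(a(n))$,
\begin{equation}\label{eq:condensation}
\sum_{n\ge1}\frac{a(n)}{nLn(LLn)^{\alpha+1}}<\infty
\iff\sum_{j\ge0}2^{-\alpha j}a(n_j)<\infty.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Arbitrary Banach spaces}

\begin{theorem}\label{thm:main}
Let $F$ be a Banach space and $\alpha\ge1$.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{eq:sufficient}
\sum_{n\ge1}\frac{\kappa_F(n)}{nLn(LLn)^{\alpha+1}}<\infty,
\end{equation}
then $F$ has property $(P_\alpha)$.
\item[(ii)] If $F$ has property $(P_\alpha)$, then
\begin{equation}\label{eq:necessary}
\sup_{n\ge1}\frac{\kappa_F(n)}{(LLn)^\alpha}<\infty.
\end{equation}
\end{itemize}
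\end{theorem}

\begin{remark}
By \eqref{eq:condensation}, the two conditions require the same sequence $2^{-\alpha j}\kappa_F(n_j)$ to be summable and bounded, respectively. For instance, the CLT implies the LIL if $\kappa_F(n)=O(LLn/(LLLn)^{1+\varepsilon})$ for some $\varepsilon>0$.
\end{remark}

Part (i) is a short consequence of the Hoffmann-J{\o}rgensen inequality. The main points are part (ii) and the optimality of both conditions, to which we now turn.

\subsection{Orlicz spaces}\label{sec:examples}

Call a function $\varphi\colon[0,\infty)\to[1,\infty)$ \emph{admissible} if it is continuous, non-decreasing, equal to $1$ on $[0,1]$, and if for some $D\ge1$,
\begin{equation}\label{eq:admissible}
\varphi(t^2)\le D\varphi(t),\qquad t\ge0.
\end{equation}
We denote by $L^{2,\varphi}$ the Orlicz function space on $[0,1]$, and by $\ell^{2,\varphi}$ the Orlicz sequence space, given respectively by the convex functions
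\[
M(t)=\int_0^{t^2}\varphi(u)\,du\asymp t^2\varphi(t)
\qquad\text{and}\qquad
M(t)=\int_0^{t^2}\frac{du}{\varphi(1/u)}\asymp\frac{t^2}{\varphi(1/t)}.
\]
In both cases $\|x\|=\inf\{a>0\colon\int M(|x|/a)\,d\mu\le1\}$, where $\mu$ is the Lebesgue measure on $[0,1]$ or the counting measure on $\N$.

\begin{theorem}\label{thm:Orlicz}
Let $\varphi$ be admissible and $\alpha\ge1$. Both $L^{2,\varphi}$ and $\ell^{2,\varphi}$ have type $2$ and satisfy $\kappa_F(n)\asymp\varphi(n)$. Moreover,
\begin{itemize}
\item[(i)] $L^{2,\varphi}$ has property $(P_\alpha)$ if and only if it satisfies \eqref{eq:necessary};
\item[(ii)] $\ell^{2,\varphi}$ has property $(P_\alpha)$ if and only if it satisfies \eqref{eq:sufficient}.
\end{itemize}
\end{theorem}

As an example take $\varphi(t)=(LLt)^\beta$ with $\beta>0$, so that neither space has cotype $2$. The CLT implies the LIL in $L^{2,\varphi}$ exactly for $\beta\le1$, and in $\ell^{2,\varphi}$ exactly for $\beta<1$.

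\section{Applications}\label{sec:applications}

\subsection{What the cotype constants decide}

The next corollary states the optimality of Theorem \ref{thm:main} for arbitrary rates of growth.

\begin{cor}\label{cor:rates}
Let $\alpha\ge1$ and let $a(n)\ge1$ be a non-decreasing sequence.
\begin{itemize}
\item[(i)] All spaces with $\kappa_F(n)=O(a(n))$ have property $(P_\alpha)$ if and only if the series in \eqref{eq:condensation} converge.
\item[(ii)] Some space with $a(n)=O(\kappa_F(n))$ has property $(P_\alpha)$ if and only if $a(n)=O((LLn)^\alpha)$.
\item[(iii)] There are spaces $F,G$ of type $2$ with $\kappa_F(n)\asymp\kappa_G(n)$ such that $F$ has property $(P_\alpha)$ and $G$ does not.
\end{itemize}
\end{cor}

\subsection{Almost sure growth under the central limit theorem}

At the level of exponents we obtain an exact formula, valid in every space.

\begin{cor}\label{cor:exponent}
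For every Banach space $F$, with the convention $\inf\emptyset=\infty$,
\[
\inf\{\alpha\ge1\colon F\text{ has property }(P_\alpha)\}
=\max\Big(1,\ \limsup_{n\to\infty}\frac{\log\kappa_F(n)}{\log LLn}\Big).
\]
In particular, the following conditions are equivalent:
\begin{itemize}
\item[(i)] for every $X$ satisfying the CLT and every $\varepsilon>0$, $\|S_n(X)\|=O(\sqrt n\,(LLn)^{1/2+\varepsilon})$ a.s.;
\item[(ii)] $\kappa_F(n)=O((LLn)^{1+\varepsilon})$ for every $\varepsilon>0$.
\end{itemize}
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Tools and auxiliary lemmas}

We use three classical results. The first is the Hoffmann-J{\o}rgensen inequality \cite{HJ}, \cite[Chapter 6]{LT}. For independent $F$-valued variables $Z_i$ it gives, with a universal constant,
\begin{equation}\label{eq:HJ}
\Big\|\sum_iZ_i\Big\|_4\le C\Big(\Big\|\sum_iZ_i\Big\|_1+\Big\|\max_i\|Z_i\|\Big\|_4\Big).
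\end{equation}

\begin{theorem}[{Pisier \cite{Pi}, see \cite[Section 10.1]{LT}}]\label{thm:Pisier}
If $X$ satisfies the CLT, then $\E X=0$ and $\clt X<\infty$. Conversely, if $\clt{X-X_k}\to0$ for some simple mean zero variables $X_k$, then $X$ satisfies the CLT.
\end{theorem}

\begin{theorem}[{Maurey--Pisier \cite{MP}, see \cite[Section 9.2]{LT}}]\label{thm:MP}
If $F$ has no finite cotype, then it contains $2$-isomorphic copies of all the spaces $\ell_\infty^m$. If $F$ has finite cotype, then there are $p,C<\infty$ such that, for all $x_i\in F$ and all i.i.d. symmetric real variables $\xi_i$,
\[
\Big\|\sum_{i=1}^n\xi_ix_i\Big\|_2\le C\|\xi_1\|_p\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|_2.
\]
\end{theorem}

We begin with a routine reduction to simple variables. Define
\[
\Gamma_\alpha(F)=\sup\big\{\E\Psi_\alpha(\|X\|)\colon X\text{ simple, symmetric, $F$-valued},\ \clt X\le1\big\}.
\]

\begin{lemma}\label{le:local}
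The space $F$ has property $(P_\alpha)$ if and only if $\Gamma_\alpha(F)<\infty$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:moment}, property $(P_\alpha)$ means that $\E\Psi_\alpha(\|X\|)<\infty$ whenever $X$ satisfies the CLT. By \eqref{eq:Psi}, this moment condition is invariant under scaling.

Suppose that $\Gamma_\alpha(F)<\infty$ and that $X$ satisfies the CLT. We may assume that $\clt X\le1/2$. Let $X_k$ be conditional expectations of $X$ with respect to finite $\sigma$-fields, chosen so that $X_k\to X$ a.s. They have mean zero, and $\clt{X_k}\le1/2$ by Jensen's inequality. If $\varepsilon$ is an independent sign, symmetrization gives $\clt{\varepsilon X_k}\le1$. Fatou's lemma now yields $\E\Psi_\alpha(\|X\|)\le\Gamma_\alpha(F)$.

Suppose that $\Gamma_\alpha(F)=\infty$. By \eqref{eq:Psi} there are independent simple symmetric variables $X_k$ with $\clt{X_k}\le2^{-k}$ and $\E\Psi_\alpha(\|X_k\|)\ge k$. The series $X=\sum_kX_k$ converges a.s. and in the norm $\clt{\cdot}$, so $X$ satisfies the CLT by Theorem \ref{thm:Pisier}. The variable $2X_k-X$ has the same law as $X$, and $\|X_k\|\le\max(\|X\|,\|2X_k-X\|)$. Hence \eqref{eq:Psi} gives $k\le C\E\Psi_\alpha(\|X\|)$ for every $k$, and $(P_\alpha)$ fails.
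\end{proof}

\begin{lemma}\label{le:truncation}
Let $X$ be symmetric with $\clt X\le1$, and put $X^{(n)}=X\ind{\|X\|^2\le n}$. Then $\|S_n(X^{(n)})\|_4\le C\sqrt n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By symmetry, $2X^{(n)}-X$ has the same law as $X$, so $\E\|S_n(X^{(n)})\|\le\E\|S_n(X)\|\le\sqrt n$. It remains to apply \eqref{eq:HJ}.
\end{proof}

For a given $X$ and $j\ge1$, let $B_j=\{n_{j-1}<\|X\|^2\le n_j\}$. On this event $LL\|X\|\ge2^{j-2}$. Since $n_0=16$, we have
\begin{equation}\label{eq:blocks}
\E\Psi_\alpha(\|X\|)\le16+C\sum_{j\ge1}2^{-\alpha j}\,\E\|X\|^2\mathbf 1_{B_j}.
\end{equation}

The last lemma, proved by the usual Poissonization device, controls weighted samples from a finite family of vectors.

\begin{lemma}\label{le:sampling}
Let $F$ have finite cotype and let $x_1,\ldots,x_n\in F$ satisfy $\|\sum_i\varepsilon_ix_i\|_2=1$. Put $Y=\sqrt n\,\varepsilon x_I$, where $(\varepsilon,I)$ is uniform on $\{-1,1\}\times\{1,\ldots,n\}$. Then, for independent copies $Y_l$ of $Y$ and every finite real sequence $(a_l)$,
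\[
\Big\|\sum_la_lY_l\Big\|_2\le C\Delta,\qquad\text{where }\ \Delta=\Big(\sum_la_l^2\Big)^{1/2}+\sqrt n\max_l|a_l|.
\]
The constant $C$ depends only on $F$.
\end{lemma}

\begin{proof}
Assume that $\Delta>0$. Let $Y_{l,s}$ be copies of $Y$ and $\pi_l$ Poisson variables of mean one, all independent. Set $U=\sum_la_l\sum_{s\le\pi_l}Y_{l,s}$. Then
\[
\E\big(U\,\big|\,(Y_{l,1})_l\big)=(1-e^{-1})\sum_la_lY_{l,1},
\]
so it suffices to bound $\|U\|_2$. Sorting the summands according to the value of $(\varepsilon,I)$, we get
\[
U=\sum_{i=1}^n\xi_ix_i,\qquad\xi_i=\sqrt n\sum_la_l(\pi^+_{l,i}-\pi^-_{l,i}),
\]
where the $\pi^\pm_{l,i}$ are independent Poisson variables of mean $1/(2n)$. The $\xi_i$ are i.i.d. and symmetric. As $\cosh u-1\le u^2$ for $|u|\le1$,
\[
\E e^{\xi_1/\Delta}=\exp\Big(\frac1n\sum_l\big(\cosh(\sqrt n\,a_l/\Delta)-1\big)\Big)\le e.
\]
Thus $\|\xi_1\|_p\le C_p\Delta$ for every $p<\infty$, and Theorem \ref{thm:MP} completes the proof.
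\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part (i)]
Let $X$ be simple and symmetric with $\clt X\le1$. Applying \eqref{eq:kappa} to $n$ independent copies of $X^{(n)}$, and then Lemma \ref{le:truncation}, we obtain
\[
\E\|X^{(n)}\|^2\le\frac{\kappa_F(n)}n\,\E\|S_n(X^{(n)})\|^2\le C\kappa_F(n).
\]
In particular $\E\|X\|^2\mathbf 1_{B_j}\le C\kappa_F(n_j)$. By \eqref{eq:blocks} and \eqref{eq:condensation}, $\Gamma_\alpha(F)<\infty$.
\end{proof}

For part (ii) we show that the above bound on the truncated second moment is attained at a not much higher level of truncation.

\begin{prop}\label{prop:construction}
Let $F$ have finite cotype. For every $n\ge4$ there is a simple symmetric $F$-valued variable $X$ such that
\[
\clt X\le C,\qquad\E\|X\|^2\ge\kappa_F(n)/4,\qquad\|X\|\le n^{2\kappa_F(n)}\ \text{ a.s.},
\]
where $C$ depends only on $F$.
\end{prop}

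The construction multiplies a random vector by rare large factors on a lacunary set of scales, a device familiar from the classical counterexamples (cf. \cite{Al,PZ}). Here the number of scales has to be small, since it enters the bound on $\|X\|$. We achieve this by first replacing the vector with its normalized partial sum of largest second moment.

\begin{proof}
Choose $x_1,\ldots,x_n$ with $\|\sum_i\varepsilon_ix_i\|_2=1$ and $\sum_i\|x_i\|^2\ge\max(1,\kappa_F(n)/2)$. Then $\|x_i\|\le1$, and the positive integer $R=\lfloor\sum_i\|x_i\|^2\rfloor$ satisfies $\kappa_F(n)/4\le R\le\kappa_F(n)$. Let $Y$ be as in Lemma \ref{le:sampling}, and let
\[
b=\max_{1\le m\le n}\frac{\|S_m(Y)\|_2}{\sqrt m}
\]
be attained at $m=k$. Note that $b^2\ge\E\|Y\|^2\ge R\ge1$. For $m>n$, Lemma \ref{le:sampling} gives $\|S_m(Y)\|_2\le C\sqrt m$, so $\|S_m(Y)\|_2\le Cb\sqrt m$ for every $m$. Consequently the variable $W=S_k(Y)/(b\sqrt k)$ satisfies
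\begin{equation}\label{eq:W}
\E\|W\|^2=1,\qquad\|W\|\le n,\qquad\|S_m(W)\|_2\le C\sqrt m\quad\text{for all }m\ge1.
\end{equation}

Let $T$ be independent of $W$, equal to $n^r$ with probability $n^{-r}$ for $r=1,\ldots,R$, and equal to $0$ otherwise. Put $X=\sqrt T\,W$. Then $\E\|X\|^2=\E T=R$ and $\|X\|\le n^{R/2+1}\le n^{2\kappa_F(n)}$.

To bound $\clt X$, fix $N\ge1$ and let $(T_l,W_l)_{l\le N}$ be independent copies of $(T,W)$. Write
\[
\frac{S_N(X)}{\sqrt N}=U_0+\sum_{\substack{1\le r\le R\\ n^r>N/n}}U_r,
\]
where
\[
U_0=\sum_{l\le N}\sqrt{\frac{T_l}N}\,\ind{T_l\le N/n}W_l,\qquad
U_r=\sqrt{\frac{n^r}N}\sum_{l\le N}\ind{T_l=n^r}W_l.
\]

Conditionally on $(T_l)$, the variable $U_0$ is a weighted sum of independent copies of $Y$. Each $l$ with $T_l\le N/n$ contributes $k$ weights equal to $\sqrt{T_l/(Nk)}/b$. These weights are at most $1/\sqrt n$, and the sum of all their squares is at most $\sum_lT_l/(Nb^2)$. Lemma \ref{le:sampling} and Jensen's inequality give
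\[
\E\|U_0\|\le C\Big(\frac{\sqrt R}b+1\Big)\le C.
\]

Next, let $\nu_r$ be the number of $l\le N$ with $T_l=n^r$. It is integer valued and has mean $\lambda_r=Nn^{-r}$, so $\E\sqrt{\nu_r}\le\min(\sqrt{\lambda_r},\lambda_r)$. By \eqref{eq:W},
\[
\E\|U_r\|\le C\lambda_r^{-1/2}\,\E\sqrt{\nu_r}\le C\min(1,\sqrt{\lambda_r}).
\]
For the indices under consideration $\lambda_r<n$, and $\lambda_{r+1}=\lambda_r/n\le\lambda_r/4$. The sum of these minima is therefore at most $1+1+\frac12+\frac14+\cdots=3$. Hence $\E\|S_N(X)\|\le C\sqrt N$.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{thm:main}]
By Lemma \ref{le:local}, $\Gamma_\alpha(F)<\infty$. Assume first that $F$ has finite cotype. The variable from Proposition \ref{prop:construction} satisfies $LL\|X\|\le LLn+\log(2\kappa_F(n))$. Dividing it by a constant and using \eqref{eq:Psi}, we find that for $n\ge4$,
\[
\kappa_F(n)\le C\,\Gamma_\alpha(F)\Big((LLn)^\alpha+\log^\alpha(2\kappa_F(n))\Big).
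\]
Since $\log^\alpha(2x)=o(x)$ as $x\to\infty$, this implies \eqref{eq:necessary}.

It remains to exclude spaces without finite cotype. The space $\ell_4$ has cotype $4$ and $\kappa_{\ell_4}(n)\ge\sqrt n$, so $\Gamma_\alpha(\ell_4)=\infty$ by what we have just proved. Every finite dimensional subspace of $\ell_4$ is $2$-isomorphic to a subspace of some $\ell_\infty^m$. If $F$ had no finite cotype, then by Theorem \ref{thm:MP} each such subspace would admit a linear map $u$ into $F$ with $\|x\|/4\le\|ux\|\le\|x\|$. By \eqref{eq:Psi} this would give $\Gamma_\alpha(F)\ge\Gamma_\alpha(\ell_4)/16=\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Orlicz}}

We first treat the two spaces together. Put $w(z)=\varphi(z)$ for $L^{2,\varphi}$ and $w(z)=1/\varphi(1/z)$ for $\ell^{2,\varphi}$, with $w(0)$ defined by continuity. In both cases $w$ is non-decreasing. Let $\Phi(z)=\int_0^zw(u)\,du$, and for a function $z\ge0$ set
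\[
\rho(z)=\int\Phi(z)\,d\mu,\qquad\|z\|_\Phi=\inf\{a>0\colon\rho(z/a)\le1\}.
\]
Then $\|x\|^2=\|x^2\|_\Phi$. Since $\Phi$ is convex and $\Phi(0)=0$, the functional $\rho$ is superadditive.

Condition \eqref{eq:admissible} gives
\begin{equation}\label{eq:phi}
\varphi(st)\le D\max(\varphi(s),\varphi(t)),
\end{equation}
as well as $\varphi(2^{2^k})\le D^k\varphi(2)$, whence $\varphi(t)\le Ct$ for $t\ge1$. In both cases it follows that, for $\lambda\ge1$,
\begin{equation}\label{eq:growth}
w(\lambda z)\le D\varphi(\lambda)w(z),\qquad
\lambda\Phi(z)\le\Phi(\lambda z)\le D\lambda\varphi(\lambda)\Phi(z)\le C\lambda^2\Phi(z).
\end{equation}
In particular both spaces are separable, and $czw(z)\le\Phi(z)\le zw(z)$. Moreover, if $0<\|z\|_\Phi<\infty$, then
\begin{equation}\label{eq:modular}
\rho(z/\|z\|_\Phi)=1,\qquad\|z\|_\Phi\le1+\rho(z),\qquad\rho(z)\le C(1+\|z\|_\Phi^2).
\end{equation}

\begin{lemma}\label{le:square}
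In both spaces, for all $x_1,\ldots,x_n$,
\begin{equation}\label{eq:square}
\Big\|\sum_ix_i^2\Big\|_\Phi\le\E\Big\|\sum_i\varepsilon_ix_i\Big\|^2\le C\Big\|\sum_ix_i^2\Big\|_\Phi.
\end{equation}
Both spaces have type $2$ and satisfy $\kappa_F(n)\asymp\varphi(n)$.
\end{lemma}

\begin{proof}
Let $z=\sum_ix_i^2$ and $S=\sum_i\varepsilon_ix_i$, and assume that $\|z\|_\Phi=1$. Since $\E S^2=z$, the left inequality is Jensen's. By \eqref{eq:growth}, pointwise on $\{z>0\}$,
\[
\E\Phi(S^2)\le C\,\E(1+S^4/z^2)\,\Phi(z)\le4C\Phi(z).
\]
Integrating and using \eqref{eq:modular} gives the right inequality. Type $2$ now follows from the triangle inequality for $\|\cdot\|_\Phi$.

Keep the normalization and put $s_i=\|x_i\|^2\le1$. If $s_i\ge1/n$, then by \eqref{eq:growth},
\[
s_i=s_i\,\rho(x_i^2/s_i)\le D\varphi(n)\rho(x_i^2).
\]
As $\sum_i\rho(x_i^2)\le\rho(z)=1$, we get $\sum_is_i\le1+D\varphi(n)$. Hence $\kappa_F(n)\le C\varphi(n)$.

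For the reverse bound we may assume that $n$ is large. In $L^{2,\varphi}$, the indicators of $n$ disjoint sets of measure $1/n$ give $\kappa_F(n)\ge n/u$, where $\Phi(u)=n$. By \eqref{eq:growth}, $u\ge c\sqrt n$, so $n\ge cu\varphi(u)\ge cu\varphi(n)$. In $\ell^{2,\varphi}$, the first $n$ basis vectors give $\kappa_F(n)\ge cnu$, where now $\Phi(u)=1/n$. By \eqref{eq:growth}, $u\le C/\sqrt n$, so $1/n\le u/\varphi(1/u)\le Cu/\varphi(n)$. In both cases $\kappa_F(n)\ge c\varphi(n)$.
\end{proof}

In view of Theorem \ref{thm:main}, only one implication remains to be proved in each part of Theorem \ref{thm:Orlicz}.

\begin{proof}[Proof of part (i)]
Assume that $\varphi(n)\le C(LLn)^\alpha$. Let $X$ be a simple symmetric variable in $L^{2,\varphi}$ with $\clt X\le1$, and put $Z=X^2$. Let $V$ be the average of $n$ independent copies of $(X^{(n)})^2$. By \eqref{eq:square}, Jensen's inequality and Lemma \ref{le:truncation},
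\[
\E\|V\|_\Phi^2\le n^{-2}\,\E\|S_n(X^{(n)})\|^4\le C.
\]
Superadditivity of $\rho$ and \eqref{eq:modular} then give, for every $n$,
\begin{equation}\label{eq:first}
\E\big(n\rho(Z/n)\ind{\|X\|^2\le n}\big)\le\E\rho(V)\le C.
\end{equation}
In the present case $\Phi(z)\ge z$, so letting $n\to\infty$ we also obtain
\begin{equation}\label{eq:second}
\E\int Z\,d\mu\le C.
\end{equation}

If $s=\|X\|^2\ge1$, then by \eqref{eq:modular} and \eqref{eq:phi}, for every $n$,
\begin{align*}
\|X\|^2=s\rho(Z/s)\le\int Z\varphi(Z)\,d\mu
&\le D\int Z\big(\varphi(Z/n)+\varphi(n)\big)\,d\mu\\
&\le Cn\rho(Z/n)+D\varphi(n)\int Z\,d\mu.
\end{align*}
We use this on $B_j$ with $n=n_j$. By \eqref{eq:first},
\[
\E\|X\|^2\mathbf 1_{B_j}\le C+C2^{\alpha j}\,\E\Big(\mathbf 1_{B_j}\int Z\,d\mu\Big).
\]
The events $B_j$ are disjoint, so \eqref{eq:blocks} and \eqref{eq:second} yield $\E\Psi_\alpha(\|X\|)\le C$. Lemma \ref{le:local} completes the proof.
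\end{proof}

\begin{proof}[Proof of part (ii)]
Put $\varphi_j=\varphi(n_j)$ and assume that $\sum_j2^{-\alpha j}\varphi_j=\infty$. We will show that $\Gamma_\alpha(\ell^{2,\varphi})=\infty$. By Theorem \ref{thm:main}(ii) we may assume that $\varphi_j\le C2^{\alpha j}$. Note that $\varphi$ is unbounded and that, by a change of the order of summation,
\begin{equation}\label{eq:divergence}
\sum_{j\ge1}2^{-\alpha j}(\varphi_j-\varphi_{j-1})=\infty.
\end{equation}

Let $R_j=\lceil\varphi_j\rceil$ and choose $j_0\ge1$ such that $n_j^{R_j+1}\le n_{j+1}$ for all $j\ge j_0$. Fix $J\ge j_0$. For $j_0\le j\le J$ define the scales and their masses by
\[
\mathcal T_j=\{n_j^r\colon1\le r\le R_j\},\qquad m_t=\frac{\varphi_j-\varphi_{j-1}}{R_j}\le1\quad\text{for }t\in\mathcal T_j.
\]
Consecutive elements of $\mathcal T=\bigcup_j\mathcal T_j$ have ratio at least $16$. We claim that for every $n\ge1$,
\begin{equation}\label{eq:five}
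\sum_{t\in\mathcal T,\ t\le n}\frac{m_t}{\varphi(n/t)}\le5.
\end{equation}
The sum is empty if $n<n_{j_0}$. Otherwise $n_k\le n<n_{k+1}$ for some $k\ge j_0$, and only the sets $\mathcal T_j$ with $j\le k$ contribute. If $j\le k-2$ and $t\in\mathcal T_j$, then $n/t\ge n_k/n_{k-1}\ge n_{k-1}$. These scales have total mass at most $\varphi_{k-1}$, so together they contribute at most $1$. For each $j\in\{k-1,k\}$, the scales $t\in\mathcal T_j$ with $n/t\ge n_j$ contribute at most $1$. At most one further $t\in\mathcal T_j$ satisfies $t\le n$, and it contributes at most $m_t\le1$. This proves \eqref{eq:five}.

Let $T$ be equal to $t$ with probability $m_t/t$ for $t\in\mathcal T$, and to $0$ otherwise. Choose an integer $d$ so large that
\begin{equation}\label{eq:d}
(\E T)\Big(\frac1{\varphi(\sqrt d)}+\frac{\E T}{\sqrt d}\Big)\le1.
\end{equation}
Put $X=\varepsilon\sqrt T\,e_I$, where $(e_i)$ is the standard basis and $(\varepsilon,I)$ is uniform on $\{-1,1\}\times\{1,\ldots,d\}$, independent of $T$. This variable is simple and symmetric. As $t\le n_{j+1}$ for $t\in\mathcal T_j$,
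\begin{equation}\label{eq:large}
\E\Psi_\alpha(\|X\|)\ge c\sum_{j=j_0}^J2^{-\alpha j}(\varphi_j-\varphi_{j-1}).
\end{equation}

We now bound $\clt X$ independently of $J$. Fix $n$. By the triangle inequality and the lacunarity of $\mathcal T$,
\begin{equation}\label{eq:tail}
\frac{\E\|S_n(X\ind{T>n})\|}{\sqrt n}\le\|e_1\|\sum_{t\in\mathcal T,\ t>n}m_t\sqrt{\frac nt}\le C.
\end{equation}
Let $(T_l,I_l)_{l\le n}$ be independent copies of $(T\ind{T\le n},I)$, and let $V=n^{-1}\sum_lT_le_{I_l}$. By \eqref{eq:square} and \eqref{eq:modular},
\begin{equation}\label{eq:bulk}
n^{-1}\,\E\|S_n(X\ind{T\le n})\|^2\le C(1+\E\rho(V)).
\end{equation}
The coordinate of $V$ with index $I_1$ equals $T_1/n+V'$, where $V'=n^{-1}\sum_{l=2}^nT_l\ind{I_l=I_1}$ is independent of $T_1$ and $\E V'\le\E T/d$. We use $\Phi(z)\le zw(z)$, exchangeability, and the bound $w(y+z)\le C(w(y)+w(z))$, which follows from \eqref{eq:growth}. They give
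\begin{align*}
\E\rho(V)\le\sum_{i=1}^d\E\big(V_iw(V_i)\big)
&=\E\big(T_1w(T_1/n+V')\big)\\
&\le C\,\E\big(T_1w(T_1/n)\big)+C\,(\E T)\,\E w(V').
\end{align*}
The first expectation on the right is the sum in \eqref{eq:five}. Since $w\le1$, Markov's inequality gives
\[
\E w(V')\le w(d^{-1/2})+\p(V'>d^{-1/2})\le\frac1{\varphi(\sqrt d)}+\frac{\E T}{\sqrt d}.
\]
Thus $\E\rho(V)\le C$ by \eqref{eq:d}. Together with \eqref{eq:tail} and \eqref{eq:bulk}, this shows that $\clt X\le C$ uniformly in $J$. Letting $J\to\infty$ in \eqref{eq:large}, and using \eqref{eq:divergence} and \eqref{eq:Psi}, we conclude that $\Gamma_\alpha(\ell^{2,\varphi})=\infty$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:applications}}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In (i), convergence is sufficient by Theorem \ref{thm:main}(i). Suppose that the series diverge, and put $b_j=\min(a(n_j),2^{\alpha j})$. Then $b_0=1$, the sequence $(b_j)$ is non-decreasing, and $\sum_j2^{-\alpha j}b_j=\infty$.

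Let $g$ vanish on $[0,2]$, satisfy $g(2^{j+1})=\log b_j$ for $j\ge0$, and be affine between these points. It is non-decreasing, and it is Lipschitz because $\log b_j\le\alpha j\log2$. Since $LL(t^2)\le LLt+\log2$, the function $\varphi(t)=\exp g(LLt)$ is admissible. We have $\varphi(n)=1$ for $n<n_0$ and $\varphi(n)\le b_j\le a(n)$ for $n_j\le n<n_{j+1}$, while $\varphi(n_{j+1})\ge b_j$. By Theorem \ref{thm:Orlicz} and \eqref{eq:condensation}, the space $F=\ell^{2,\varphi}$ satisfies $\kappa_F(n)=O(a(n))$ and fails $(P_\alpha)$.

In (ii), necessity follows from Theorem \ref{thm:main}(ii). For sufficiency, and for (iii), apply Theorem \ref{thm:Orlicz} to $F=L^{2,\varphi}$ and $G=\ell^{2,\varphi}$ with $\varphi(t)=(LLt)^\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exponent}]
Let $\beta$ be the upper limit in the statement. If $\alpha>\max(1,\beta)$, then \eqref{eq:sufficient} holds and $F$ has property $(P_\alpha)$. If $F$ has property $(P_\alpha)$, then \eqref{eq:necessary} gives $\beta\le\alpha$. This proves the formula. Conditions (i) and (ii) state, respectively, that its left and right sides are equal to one.
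\end{proof}

\end{document}
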